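\documentclass{amsart}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\AAA}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\rmH}{\mathrm H}
\newcommand{\calR}{\mathcal R}
\newcommand{\calO}{\mathcal O}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calP}{\mathcal P}
\newcommand{\calB}{\mathcal B}
\newcommand{\calX}{\mathcal X}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\sep}{{\rm sep}}

\title[Free products of decomposition groups]{Free products of decomposition groups in absolute Galois groups}
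\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Elementary Type Conjecture, recently proved by P.~Pstragowski, describes a finitely generated maximal pro-$p$ Galois group as a free pro-$p$ product of a free group and of decomposition groups. We study the corresponding question for the full absolute Galois group.

Given finitely many rank one valuations with non-real residue fields on a countable Hilbertian field, we prove that the normal subgroup generated by their decomposition groups is a free profinite product of these groups over a Cantor space. This extends Pop's theorem on totally $S$-adic numbers to completions that are not locally compact, for which Rumely's local-global principle is false. Over an arbitrary field the same normal subgroup is relatively projective. We also show that a field whose absolute Galois group is generated by finitely many decomposition groups satisfies the Hasse principle and weak approximation for all smooth varieties. As an application, we determine the Kaplansky radical of the free products above and decide when they have the Kijima--Nishi property.
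\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field with absolute Galois group $G_K$, and assume that $K$ contains a primitive $p^{\rm th}$ root of unity. I.~Efrat's \emph{Elementary Type Conjecture} predicts that the maximal pro-$p$ quotient $G_K(p)$, if finitely generated, is a free pro-$p$ product of a free group and of decomposition groups of valuations and orderings (see \cite{Efrat}). Decompositions of this kind govern the Kaplansky radical. R.P.~Dario \cite{Dario} used them to prove the H-conjecture of Kijima and Nishi for fields of elementary type, and S.~Blumer, J.~Feuerpfeil, L.C.~Lopes and C.~Quadrelli \cite{BFLQ} extended this to all primes. Efrat's conjecture has since been proved by P.~Pstragowski \cite{Pst}.

All of this concerns $G_K(p)$. Behind it lies the question whether the decomposition groups are in free position \emph{in $G_K$ itself}. For pro-$p$ groups, free products are recognized by cohomology, and results of this type go back to B.~Heinemann \cite{Heinemann}. For profinite groups one must also solve embedding problems with non-solvable kernel, which cohomology does not detect.

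To our knowledge, positive answers were available in three situations.
\begin{itemize}
\item The completions are locally compact. Here one has the theorems of M.~Fried, D.~Haran and H.~V\"olklein \cite{FHV} on the totally real numbers and of F.~Pop \cite{Pop} on totally $S$-adic numbers; see also \cite{HJP}.
\item One takes finitely many random conjugates of decomposition groups over a Hilbertian field \cite{Geyer,Jarden}.
\item One assumes a local-global principle for varieties \cite{Koe}.
\end{itemize}
Local compactness excludes, for instance, the divisorial valuations of a function field in several variables. In this paper we remove it.

By a \emph{place} we mean an equivalence class of non-trivial absolute values. We write $D_v\le G_K$ for a decomposition group of a place $v$. For a finite set $S$ of places, $K^S$ denotes the largest extension of $K$ in which all $v\in S$ split completely. Thus $G_{K^S}$ is the normal closure of the groups $D_v$. No assumption on roots of unity or on the characteristic is made in the following theorems.

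\begin{mainthm}\label{A}
Let $K$ be a countable Hilbertian field and $S$ a finite set of places of $K$. For $v\in S$ let $\Gamma_v$ be a normal subgroup of $D_v$. If $v$ is non-archimedean, assume that the fixed field of $\Gamma_v$ is not formally real. Then the normal closure $G$ of the groups $\Gamma_v$ in $G_K$ is a free profinite product
\[
G\cong\coprod_{v\in S}\ \coprod_{\calX_v}\Gamma_v ,
\]
where each $\calX_v$ is a Cantor space and the factors are conjugates of the $\Gamma_v$.
\end{mainthm}

For $\Gamma_v=D_v$ this determines $G_{K^S}$. Smaller groups $\Gamma_v$ allow us to treat valuations of higher rank. We obtain absolute Galois groups built by the two operations of the Elementary Type Conjecture, now performed with profinite groups. For example, let $k$ be a countable non-real field of characteristic $0$, and let $M_n$ be the largest Galois extension of $k(x_1,\dots,x_n)$ inside $k(\!(x_1)\!)\cdots(\!(x_n)\!)$. Then
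\[
G_{M_n}\cong\coprod_{\text{Cantor space}}\bigl(\hat\ZZ(1)\rtimes G_{M_{n-1}}\bigr),\qquad M_0=k
\]
(Example~\ref{ex:flag}).

Without Hilbertianity one cannot expect a free profinite product, since $G_K$ may be a pro-$p$ group. What remains is relative projectivity, and it holds over every field. Call a place \emph{admissible} if it is archimedean or its residue field is not formally real. Recall that a field is \emph{large} if every smooth irreducible curve with a rational point has infinitely many.

\begin{mainthm}\label{B}
Let $K$ be any field and $S$ a finite set of admissible places.
\begin{enumerate}[label=(\roman*)]
\item Every finite embedding problem over $K$, with prescribed local solutions at $S$, has a solution with this local behaviour over some finite subextension of $K^S/K$.
\item The field $K^S$ is large, and $G_{K^S}$ is strongly projective relative to its decomposition groups above $S$.
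\end{enumerate}
\end{mainthm}

The precise form of (i) is Theorem~\ref{thm:grunwald}. For global fields it goes back to L.~Moret-Bailly \cite{MB90}. His proof and Pop's rest on Rumely's local-global principle \cite{MB89,GPR}, which fails in our generality (Example~\ref{ex:rumely}). Our substitute is Lemma~\ref{lem:link}: a disjoint union of $|B|$ copies of any local solution with group $B$ can be joined, by two rational curves, to an object defined over $K$. We then smooth the resulting comb, following J.~Koll\'ar \cite{Kollar}, P.~Gille \cite{Gille} and Moret-Bailly \cite{MB01}.

If one takes only finitely many decomposition groups, a stronger statement holds, with no restriction on the places or on the choice of conjugates.

\begin{mainthm}\label{C}
Let $F$ be a field and $S$ a finite set of places of $F$. Suppose that $G_F$ is generated by finitely many decomposition groups above $S$.
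\begin{enumerate}[label=(\roman*)]
\item For every smooth geometrically integral $F$-variety $X$, the set $X(F)$ is dense in $\prod_{v\in S}X(F_v)$. In particular, $F$ is large.
\item Every finite embedding problem over $F$, with prescribed local solutions at $S$, has a solution over $F$ with this local behaviour. In particular, $G_F$ is strongly projective relative to its decomposition groups above $S$.
\end{enumerate}
\end{mainthm}

This applies to the intersection of any finitely many henselizations of any field at rank one valuations. Koenigsmann's conjecture that infinite fields with finitely generated absolute Galois group are large (cf.\ \cite{JK}) therefore holds whenever the generators can be chosen in decomposition groups of places.

Finally we return to the $\FF_p$-cup radical $\calR_p$ and the $p$-Kijima--Nishi property of \cite{BFLQ}.

\begin{mainthm}\label{D}
In the situation of Theorem~\ref{A}, $\calR_p(G)$ is the direct sum over $v\in S$ of the spaces of locally constant functions $\calX_v\to\calR_p(\Gamma_v)$. The group $G$ has the $p$-Kijima--Nishi property if and only if every $\Gamma_v$ has it.
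\end{mainthm}

\begin{rem*}
These results describe the part of $G_K$ generated by decomposition groups. They do not describe how it interacts with a non-trivial quotient $G_K/G_{K^S}$, and so they do not classify all finitely generated absolute Galois groups. Admissibility is needed only for Proposition~\ref{prop:large}. We do not know whether Theorems~\ref{A} and~\ref{B} keep their group-theoretic conclusions without it.
\end{rem*}

\subsection*{Structure of the paper}
\begin{itemize}
\item Section~\ref{sec:prelim} fixes notation and restates embedding problems in terms of finite \'etale schemes.
\item Section~\ref{sec:finite} proves Theorem~\ref{C}. The later sections do not depend on it.
\item Section~\ref{sec:split} proves Theorem~\ref{B}.
\item Section~\ref{sec:free} deduces Theorem~\ref{A} by a back-and-forth construction.
\item Section~\ref{sec:appl} treats valuations of higher rank and proves Theorem~\ref{D}.
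\end{itemize}

\section{Places and embedding problems}\label{sec:prelim}

Subgroups of profinite groups are closed, homomorphisms are continuous, and generation is topological. Throughout, $S$ is a non-empty finite set of places, so the fields considered are infinite.

\subsection{Places}
Let $K_v$ be the completion of $K$ at $v$. We fix an embedding $K^\sep\to K_v^\sep$, which identifies $G_{K_v}$ with $D_v$. The \emph{decomposition groups above $v$} are the conjugates of $D_v$. If $v$ is non-archimedean, then $K_v$ is formally real exactly when the residue field is.

We use the following standard facts without further comment.
\begin{enumerate}[label=(\alph*)]
\item \emph{Implicit function theorem.} An \'etale morphism of $K_v$-varieties is a local homeomorphism on $K_v$-points. Hence a simple $K_v$-rational zero of a section of a line bundle on a smooth curve persists when the section is perturbed. Also, nearby separable polynomials of the same degree define isomorphic $K_v$-algebras. If $X$ is smooth and irreducible, non-empty open subsets of $X(K_v)$ are Zariski dense.
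\item \emph{Approximation.} The field $K$ is dense in $\prod_{v\in S}K_v$. If $K$ is Hilbertian, then every separable Hilbert subset of $K^r$ is dense in $\prod_{v\in S}K_v^r$ \cite[Lem.~3.4]{Geyer}, and finite separable extensions of $K$ are Hilbertian.
\item \emph{Large fields.} A large field $M$ is existentially closed in $M(\!(t)\!)$, and its algebraic extensions are large \cite[\S1]{Pop}.
\end{enumerate}

If $K_1\subseteq K^S$ is finite over $K$ and $S_1$ is the set of its places above $S$, then $K_1^{S_1}=K^S$. The completions of $K_1$ at $S_1$ are given by the $K$-embeddings $K_1\to K_v$.

\subsection{Embedding problems}
A \emph{finite embedding problem} for a profinite group $G$ consists of a homomorphism $\varphi\colon G\to A$ and an epimorphism $\alpha\colon B\to A$ of finite groups. We always write $C=\ker\alpha$. A \emph{solution} on a subgroup $H\le G$ is a homomorphism $\psi\colon H\to B$ with $\alpha\psi=\varphi|_H$. Neither $\varphi$ nor $\psi$ is required to be onto.

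If $H$ is a filtered intersection of subgroups $H_i$, then any homomorphism from $H$ to a finite group extends, with the same image, to some $H_i$. Two such extensions agree on a smaller $H_j$. In particular, a solution on $H$ extends to a solution on some $H_i$.

\begin{defn}
The group $G$ is \emph{strongly projective} relative to a set $\mathcal D$ of subgroups if the following holds. Consider a finite embedding problem, and a set $\calB$ of subgroups of $B$ closed under conjugation and under passing to subgroups. Suppose that each $D\in\mathcal D$ admits a solution whose image belongs to $\calB$. Then there is a solution $\psi$ on $G$ with $\psi(D)\in\calB$ for all $D\in\mathcal D$.
\end{defn}

Fix a finite embedding problem for $G_K$. Let $T$ be the finite \'etale $K$-scheme with $T(K^\sep)=A$, where $G_K$ acts by left multiplication through $\varphi$. The group $B$ acts on $T$ on the right through $\alpha$.

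\begin{defn}
A \emph{lift of degree $N$} over a $K$-scheme $Y$ is a finite \'etale $Y$-scheme $Q$ of degree $N|B|$, together with a right action of $B$ over $Y$ which is free on geometric fibres, and a $B$-equivariant $K$-morphism $Q\to T$.
\end{defn}

Let $E\supseteq K$ be a field. A solution $\psi\colon G_E\to B$ defines a lift $P_\psi$ of degree one over $E$: it is the set $B$, with $G_E$ acting on the left through $\psi$, and with the map $\alpha$ to $A$. Choosing a geometric point above $1\in A$, one sees that every lift of degree one has this form. Two solutions give isomorphic lifts if and only if they are conjugate by an element of $C$. We write $N\cdot P$ for the disjoint union of $N$ copies of $P$.

\begin{lem}\label{lem:const}
Let $\calQ$ be a lift over a $K_v$-variety $Y$. The isomorphism class of the fibre $\calQ_y$ is a locally constant function of $y\in Y(K_v)$.
\end{lem}
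\begin{proof}
The scheme of isomorphisms of lifts between $\calQ$ and $\calQ_y\times Y$ is finite \'etale over $Y$ and has a rational point above $y$. So it has one above every nearby point.
\end{proof}

\section{Groups generated by finitely many decomposition groups}\label{sec:finite}

The argument starts like the proof of Rumely's principle in \cite{MB89,GPR}, by prescribing zeros of a section of a line bundle. The difference is that we make no attempt to control the remaining zeros.

\begin{proof}[Proof of Theorem~\ref{C}]
(i) Let $\Omega_v\subseteq X(F_v)$, for $v\in S$, be non-empty open sets. We look for a point of $X(F)$ lying in all of them. We may assume $d=\dim X\ge1$. After shrinking $X$, it is affine and has an \'etale morphism $f\colon X\to\AAA^d$.

Suppose $d\ge2$. By Bertini's theorem \cite[Thm.~6.3]{Jou}, the smooth variety $f^{-1}(H)$ is geometrically irreducible for all hyperplanes $H$ in a dense Zariski open set. The hyperplanes over $F_v$ which meet $f(\Omega_v)$ form a non-empty open set. By approximation, one hyperplane over $F$ satisfies all these conditions, and we replace $X$ by its preimage. By induction we may assume $d=1$.

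Let $\bar X$ be a projective closure of $X$, and let $g$ be its arithmetic genus. Write the given generators of $G_F$ as $h_iD_{v_i}h_i^{-1}$ for $1\le i\le n$. We enlarge the list so that it contains $D_v$, with $h_i=1$, for every $v\in S$. Choose a line bundle $\mathcal L$ on $\bar X$ of degree $N>2gn$.

We have $\dim\rmH^0(\bar X,\mathcal L)\ge N+1-g$. So for each $v$ there is a non-zero section over $F_v$ vanishing at $N-g$ distinct points of $\Omega_v$. Its zero scheme has degree $N$, so at most $g$ of these zeros are multiple. By approximation there is a non-zero section $s$ over $F$ with at least $N-2g$ simple zeros in $\Omega_v$, for every $v\in S$.

Let $Z$ be the set of zeros of $s$ in $X(F^\sep)$. It is stable under $G_F$, and $|Z|\le N$. Simple zeros are separable over $F$. Hence the simple zeros in $\Omega_v$ form a subset $Z_v\subseteq Z$, which is fixed pointwise by $D_v$. The group $h_iD_{v_i}h_i^{-1}$ fixes $h_iZ_{v_i}$ pointwise. Since
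\[
\sum_{i=1}^n|Z\smallsetminus h_iZ_{v_i}|\le n\bigl(|Z|-(N-2g)\bigr)\le 2gn-(N-|Z|)<|Z|,
\]
the sets $h_iZ_{v_i}$ have a common point. This point is fixed by $G_F$ and lies in every $Z_v$, as required.

Applying this to a curve with finitely many points removed shows that $F$ is large.

(ii) Let $W\subseteq\AAA^{|B|}$ be the open set of tuples $(w_b)_{b\in B}$ with distinct entries, with the free right action $(wb')_b=w_{b'b}$. Put $X=(W\times T)/B$. Over $F^\sep$ this variety becomes $W/C$, so it is smooth and geometrically integral. Moreover, $W\times T\to X$ is a lift of degree one.

Every lift $P$ of degree one over a field $E\supseteq F$ is a fibre of this family. Indeed, let $\theta$ generate the \'etale $E$-algebra $\calO(P)$. Then $q\mapsto(\theta(qb))_b$ is an equivariant map $P\to W$, and we combine it with the given map $P\to T$.

By Lemma~\ref{lem:const} and (i), there is thus a point of $X(F)$ whose fibre is isomorphic over each $F_v$ to the prescribed local lift. This fibre gives a solution on $G_F$ whose restriction to each $D_v$ is $C$-conjugate to the prescribed one. Strong projectivity follows.
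\end{proof}

\section{Totally split extensions}\label{sec:split}

For the normal closure of the decomposition groups, the analogue of Theorem~\ref{C}(i) is false.

\begin{ex}\label{ex:rumely}
Let $K=\bar\QQ(t)$, and let $S$ consist of the places $t=0$ and $t=1$. Let $\mathcal E$ be an elliptic curve over $\bar\QQ$, and let $e\in\mathcal E(\bar\QQ)$ have infinite order. Suppose that $x\in\mathcal E(K')$, with $K'\subseteq K^S$ finite over $K$, reduces to $0$ at all places above $t=0$ and to $e$ at all places above $t=1$. The trace of $x$ lies in $\mathcal E(K)=\mathcal E(\bar\QQ)$, so it equals both $0$ and $[K':K]\,e$. This is impossible.
\end{ex}

\subsection{Largeness}
The largeness of fields of totally $S$-adic numbers was observed by Pop \cite[\S3]{Pop}. We need a proof that does not use local compactness.

\begin{lem}\label{lem:local}
Let $F$ be complete with respect to an admissible place. Let $\bar X$ be a geometrically integral projective curve over $F$, assumed smooth if $\operatorname{char}F=0$. Let $X\subseteq\bar X$ be a smooth open subset and $x_0\in X(F)$. Then, for some $n\ge1$, the divisor $nx_0$ is linearly equivalent to a sum of $n$ distinct points of $X(F)\smallsetminus\{x_0\}$.
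\end{lem}
\begin{proof}
The group $J=\Pic^0_{\bar X/F}$ is smooth, of dimension equal to the arithmetic genus $g$. Define $\sigma_m\colon X^m\to J$ by $(x_i)\mapsto\sum_i[x_i-x_0]$. The map $\sigma_g$ is \'etale on a dense open subset of $X^g$ (see \cite[\S9.3]{BLR}). Call the $F$-points of this \'etale locus \emph{regular}. We claim that
\begin{quote}
some tuple in $X(F)^m$, $m\geq1$, is mapped to $0$ by $\sigma_m$ and has a regular tuple as its first $g$ entries.
\end{quote}
For $g=0$ this is trivial, so let $g\ge1$.

Suppose first that $F$ is archimedean or has characteristic $\ell>0$. Choose a regular tuple $\mathbf x$ close to $(x_0,\dots,x_0)$ and put $y=\sigma_g(\mathbf x)$. Then $ky$ is arbitrarily close to $0$ for suitable $k\ge1$. In the archimedean case this holds because $J(F)$ is compact. In characteristic $\ell$ it holds because multiplication by $\ell$ has zero differential, and so contracts a neighbourhood of $0$. As $\sigma_g$ is open near $\mathbf x$, there is a regular $\mathbf x'$ with $\sigma_g(\mathbf x')=y-ky$. The tuple $\mathbf x'$ followed by $k-1$ copies of $\mathbf x$ proves the claim.

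Suppose now that $F$ has characteristic $0$ and is not formally real. The logarithm identifies $J(F)$ near $0$ with $F^g$ near $0$. In a local parameter $z$ at $x_0$, the map $\sigma_1$ is given by convergent series $\lambda_1(z),\dots,\lambda_g(z)$, whose differentials form a basis of the regular differentials of $\bar X$. After a linear change of coordinates,
\[
\lambda_j(z)=z^{a_j}+\text{higher terms},\qquad 1\le a_1<\dots<a_g .
\]
In a non-real field, $-1$ is a sum of $a$-th powers for every $a\ge1$ \cite{Joly}. So for each $j$ there is a finite family $Y_j$ in $F^\times$ which contains $1$ and whose $a_j$-th powers add up to $0$. Let $y_1,\dots,y_m$ be the family of all products $2^k\eta_1\cdots\eta_g$ with $1\le k\le g$ and $\eta_j\in Y_j$. We number them so that $y_k=2^k$ for $k\le g$. Then $\sum_iy_i^{a_j}=0$ for every $j$.

The functions
\[
\Psi_j(\epsilon,z_1,\dots,z_m)=\epsilon^{-a_j}\sum_{i=1}^m\lambda_j(\epsilon z_i)\qquad(1\le j\le g)
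\]
are analytic near $(0,y_1,\dots,y_m)$ and vanish at this point. Their Jacobian matrix there with respect to $z_1,\dots,z_g$ is $(a_j2^{k(a_j-1)})_{j,k}$, which is invertible by Vandermonde. So for small $\epsilon\neq0$ they have a common zero $(z_i)$ near $(y_i)$ at which this Jacobian is still invertible. The points with parameters $\epsilon z_i$ prove the claim.

Repeat the tuple of the claim three times. This gives an $F$-point of $Y=\sigma_{3m}^{-1}(0)$ which contains three disjoint regular blocks. For any $i\ne j$, one of these blocks avoids the positions $i$ and $j$. Hence $Y$ is smooth at our point, and so is the projection $Y\to X^2$ to these two positions. Therefore none of the equations $x_i=x_j$ and $x_i=x_0$ holds identically on $Y$ near this point. A nearby point of $Y(F)$ satisfies none of them, which proves the lemma with $n=3m$.
\end{proof}

\begin{prop}\label{prop:large}
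If all places in $S$ are admissible, then $K^S$ is large.
\end{prop}
\begin{proof}
Let $X$ be a smooth irreducible curve over $K^S$ with a rational point $x_0$. Replacing $K$ by a finite subextension of $K^S/K$, we may assume that $X$ and $x_0$ are defined over $K$. Let $\bar X$ be the regular projective model of $X$.

By Lemma~\ref{lem:local}, for each $v$ there is a function $f_v$ on $\bar X_{K_v}$ with polar divisor $n_vx_0$ and with $n_v$ simple zeros in $X(K_v)$. The same is true of $f_v-\epsilon$ for small $\epsilon\in K_v$. Replacing $f_v$ by a product of such functions with distinct $\epsilon$, we may assume that all $n_v$ are equal to the same $n$.

By approximation in $\rmH^0(\bar X,\calO(nx_0))$, there is a function $f$ over $K$ with polar divisor $nx_0$ and with $n$ simple zeros in $X(K_v)$ for all $v\in S$. The same is true of $f-\epsilon$ for infinitely many $\epsilon\in K$. The zeros of all these functions lie in $X(K^S)$, and they are pairwise distinct.
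\end{proof}

\subsection{Linking lifts}
Fix a finite embedding problem for $G_K$ and put $N=|B|$. Two lifts over a field $E\supseteq K$ are \emph{linked} if they are isomorphic to the fibres at $0$ and $1$ of a lift over an open subset of $\AAA^1_E$.

Give $T\times B$ the action of $B$ on the second factor and the map $(t,b)\mapsto tb$ to $T$. This is a lift of degree $|A|$ over $K$. Hence
\[
Q_0=|C|\cdot(T\times B)
\]
is a lift of degree $N$ over $K$, whether or not the embedding problem has a solution.

\begin{lem}\label{lem:link}
Let $P$ be a lift of degree one over a field $E\supseteq K$. Regard $P\times_EP$ as a lift through its second factor. Then $P\times_EP$ is linked both to $N\cdot P$ and to $(Q_0)_E$.
\end{lem}
\begin{proof}
Let $R$ be a finite \'etale $E$-algebra. Any two \'etale $R$-algebras of the same constant degree have the form $R[x]/(f_0)$ and $R[x]/(f_1)$ with $f_0,f_1$ monic. The polynomial $(1-s)f_0+sf_1$ then defines a finite \'etale cover of $U\times_E\Spec R$, for some open $U\subseteq\AAA^1_E$ containing $0$ and $1$. Its fibres at $s=0,1$ are the two given algebras.

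Take $R=E$ first. We get a finite \'etale $Z\to U$ of degree $N$ whose two fibres are the scheme $P$ and $N$ rational points. The lift $Z\times_EP$ links $P\times_EP$ to $N\cdot P$.

Now take $\Spec R=T_E$. The map $P\to T_E$ is finite \'etale of degree $|C|$. So there is a finite \'etale $Z\to U\times_ET_E$ whose two fibres are $P$ and $|C|$ copies of $T_E$. Let $\pi\colon Z\to T$ be the projection. Make $Z\times B$ a lift over $U$ by the map $(z,b)\mapsto\pi(z)b$. Its two fibres are $P\times B$ and $(Q_0)_E$. Finally, $(z,b)\mapsto(z,zb)$ is an isomorphism of lifts $P\times B\to P\times_EP$.
\end{proof}

The next statement is a variant of the results on simultaneous $R$-equivalence in \cite{Gille,MB01}; see also \cite{Kollar}. We include the proof, a standard formal patching argument, because we need it for lifts and in all characteristics.

\begin{prop}\label{prop:smooth}
Let $M\supseteq K$ be a large field and $E_1,\dots,E_r$ finite separable extensions of $M$, with $r\ge1$. Let $P_i$ be a lift of degree one over $E_i$. Then there are an open set $U\subseteq\AAA^1_M$, a lift $\calQ$ of degree $N$ over $U$, and points $u_i\in U(E_i)$ such that $u_i^*\calQ\cong N\cdot P_i$ for all $i$.
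\end{prop}
\begin{proof}
\emph{The comb.} Choose distinct closed points $c_i\in\AAA^1_M$ with residue fields $E_i$. Blow up $\PP^1_{M[\![t]\!]}$ at the points $c_i$ of its special fibre. Choose a coordinate on the exceptional curve $L_i'\cong\PP^1_{E_i}$ in which the node is $0$, and blow up the point $1\in L_i'$. Choose a coordinate on the new exceptional curve $L_i''\cong\PP^1_{E_i}$ in which the node is $0$, and let $e_i$ be the point $1\in L_i''$.

We obtain a flat projective $M[\![t]\!]$-scheme $\calZ$ with generic fibre $\PP^1$. Its special fibre $Z_0$ is reduced, with components $\PP^1_M$, $L_i'$ and $L_i''$ meeting transversally.

On $\PP^1_M$ take the constant lift $Q_0$. By Lemma~\ref{lem:link}, an open part of $L_i'$ carries a link from $(Q_0)_{E_i}$ to $P_i\times P_i$, and an open part of $L_i''$ carries a link from $P_i\times P_i$ to $N\cdot P_i$. Glue these along the nodes. We get a lift $\calQ_0$ over a dense open set $U_0\subseteq Z_0$ which contains all nodes and all $e_i$. Its fibre at $e_i$ is $N\cdot P_i$.

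\emph{Deformation.} Let $V_0$ be the complement of the nodes in $Z_0$. It is affine and smooth over $M$, and $Z_0=U_0\cup V_0$. Let $\calQ_0'$ be the normalization of $V_0$ in $\calQ_0|_{U_0\cap V_0}$. It is finite over $V_0$, and it inherits the action of $B$ and the map to $T$.

Write $Z_m,U_m,V_m$ for the corresponding schemes over $M[t]/(t^{m+1})$. Over $U_m$, the lift $\calQ_0$ deforms uniquely, because it is \'etale and $T$ is \'etale over $K$. Since $V_0$ is smooth and affine, there are compatible retractions $V_m\to V_0$ over $M$, and we pull $\calQ_0'$ back along them. On $U_m\cap V_m$ both constructions are \'etale deformations of the same lift, so they are uniquely isomorphic.

Gluing gives a compatible system of finite $Z_m$-schemes, each with an action of $B$ and an equivariant map to $T$. By Grothendieck's existence theorem \cite[Thm.~5.1.4]{EGA}, the system comes from a finite $\calZ$-scheme with the same structure. At the points of $U_0$ this scheme is flat, by the local criterion of flatness, and its fibres are \'etale with free action. Hence it is a lift of degree $N$ over an open neighbourhood $\mathcal U$ of $U_0$ in $\calZ$.

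\emph{Specialization.} As $\calZ$ is smooth over $M[\![t]\!]$ at $e_i$, this point extends to a morphism $\Spec E_i[\![t]\!]\to\mathcal U$. The pull-back of our lift is finite \'etale over $E_i[\![t]\!]$, so it is the base change of $N\cdot P_i$.

Passing to generic fibres, we obtain $U$, $\calQ$, $u_i$ and the required isomorphisms over $M(\!(t)\!)$, with $E_i$ replaced by $E_i\otimes_MM(\!(t)\!)$. All these data are defined over a finitely generated $M$-subalgebra $R$ of $M(\!(t)\!)$. Since $M$ is large, there is an $M$-algebra homomorphism $R\to M$. Base change along it finishes the proof.
\end{proof}

\subsection{Prescribing local solutions}

\begin{thm}\label{thm:grunwald}
Let $S$ be a finite set of admissible places of a field $K$. Let $(\varphi,\alpha)$ be a finite embedding problem for $G_K$, and let $\psi_v$ be a solution on $D_v$ for each $v\in S$. Then there are a finite extension $K'\subseteq K^S$ of $K$ and a solution $\psi$ on $G_{K'}$ with the following property. For all $v\in S$ and $h\in G_K$ there is $b\in B$ such that
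\begin{equation}\label{eq:local}
\alpha(b)=\varphi(h)\qquad\text{and}\qquad\psi(h\delta h^{-1})=b\,\psi_v(\delta)\,b^{-1}\quad\text{for all }\delta\in D_v .
\end{equation}
If $K$ is Hilbertian and $D_v\ne1$ for some $v\in S$, one can also achieve $C\subseteq\psi(G_{K'})$.
\end{thm}
\begin{proof}
The lift $P_{\psi_v}$ comes from a lift $P_v$ over a finite separable extension $E_v\subseteq K_v$ of $K$. The field $M=K^S$ is large by Proposition~\ref{prop:large}. Apply Proposition~\ref{prop:smooth} to all the field factors of all the algebras $E_v\otimes_KM$.

The resulting data descend to a finite extension $K_1\subseteq M$ of $K$. So there are a lift $\calQ$ over an open set $U\subseteq\AAA^1_{K_1}$ and points $u_v\in U(E_v\otimes_KK_1)$ such that $u_v^*\calQ$ is the base change of $N\cdot P_v$.

Each place of $K_1$ above $v$ is given by a $K$-embedding $\iota\colon K_1\to K_v$. Together with the inclusion $E_v\subseteq K_v$, this embedding maps $u_v$ to a $K_v$-point of $U$ with fibre $N\cdot P_{\psi_v}$. By Lemma~\ref{lem:const} and approximation in $K_1$, there is $u\in U(K_1)$ such that $Q=\calQ_u$ satisfies
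\[
Q\times_{K_1,\iota}K_v\cong N\cdot P_{\psi_v}\qquad\text{for all $v$ and $\iota$.}
\]
Now regard $Q$ as a lift over $K$. Over $K_v$ it is a disjoint union of copies of $P_{\psi_v}$.

Choose $q\in Q(K^\sep)$ above $1\in A$, and let $G_{K'}$ be the stabilizer of the orbit $qB$. Define $\psi$ by $gq=q\psi(g)$ for $g\in G_{K'}$. This is a solution. Every $D_v$ acts trivially on $Q/B$, so $K'\subseteq K^S$.

Let $h\in G_K$. The point $h^{-1}q$ lies in a copy of $P_{\psi_v}$, where it corresponds to some element $b^{-1}\in B$. Comparing images in $A$ gives $\alpha(b)=\varphi(h)$. For $\delta\in D_v$ we have $\delta h^{-1}q=h^{-1}q\cdot b\psi_v(\delta)b^{-1}$. This proves \eqref{eq:local}.

Suppose now that $K$ is Hilbertian and $D_v\neq1$ for some $v\in S$. For large $m$, approximation gives a polynomial of degree $m$ over $K$ with Galois group $S_m$ which does not split over $K_v$. The image of $G_M$ in $S_m$ is normal and non-trivial, so it contains $A_m$. The image of $G_M\cap\ker\varphi$ is normal of index at most $2|A|$, so for large $m$ it also contains $A_m$. Hence it contains a copy of $C$.

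It follows that some finite separable extension $E_0/M$ has a solution with image $C$. The connected components of the corresponding lift $P_0$ are stable under $C$. Include $(E_0,P_0)$ in the application of Proposition~\ref{prop:smooth}. Every connected component of $\calQ$ over $U_M$ then contains the image of a component of $N\cdot P_0$, and so it is stable under $C$. The same then holds for the components of $\calQ$ over $K_1$.

Since $K_1$ is Hilbertian, we can choose $u$ so that, in addition, each component of $\calQ$ has connected fibre at $u$. Then $qC\subseteq G_Kq$, which means that $C\subseteq\psi(G_{K'})$.
\end{proof}

Theorem~\ref{B}(i) is now proved. Part (ii) is the case $M=K^S$ of the following corollary.

\begin{cor}\label{cor:proj}
Let $M/K$ be a separable algebraic extension whose places above $S$ are admissible. Suppose that $G_M$ is generated by its decomposition groups above $S$. Then $M$ is large, and $G_M$ is strongly projective relative to these groups.
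\end{cor}
\begin{proof}
Let $\mathcal W=\bigsqcup_{v\in S}G_K/D_v$ be the compact space of places of $K^\sep$ above $S$. Write $D_w\le G_K$ for the stabilizer of $w\in\mathcal W$. Let $(\varphi,\alpha,\calB)$ be as in the definition of strong projectivity. After enlarging $K$ inside $M$, we may assume that $\varphi$ is defined on $G_K$.

Call a finite subextension $K_1$ of $M/K$ \emph{good at $w$} if $w|_{K_1}$ is admissible and $G_{K_1}\cap D_w$ has a solution with image in $\calB$. For every $w$, some $K_1$ is good at $w$. Goodness depends only on $w|_{K_1}$, and it persists when $K_1$ grows. By compactness, a single $K_1$ is good at every $w$.

Let $S_1$ be the set of places of $K_1$ above $S$. The group $G_M$ is generated by subgroups of decomposition groups of $K_1$ above $S_1$, so $K_1^{S_1}\subseteq M$. Hence $M$ is large by Proposition~\ref{prop:large}. Theorem~\ref{thm:grunwald}, applied to $K_1$, gives a solution whose restriction to $G_M$ is as required.
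\end{proof}

\section{The free product decomposition}\label{sec:free}

In this section $K$, $S$, $\Gamma_v$ and $G$ are as in Theorem~\ref{A}, and $M$ is the fixed field of $G$. We may assume that some $\Gamma_v$ is non-trivial. The proof follows the pattern of Iwasawa's characterization of the free profinite group of countable rank, as do those in \cite{FHV,Pop,HJP}.

\subsection{Frames}
Put $\calX_v=G_K/GD_v$ and $\calX=\bigsqcup_{v\in S}\calX_v$. This is the space of places of $M$ above $S$. For $x\in\calX_v$ we write $\Gamma_x=\Gamma_v$.

\begin{lem}\label{lem:places}
For each $v\in S$ one has $G\cap D_v=\Gamma_v$, and $\calX_v$ is a Cantor space.
\end{lem}
\begin{proof}
Let $\Lambda/K_v$ be a finite Galois extension fixed by $\Gamma_v$. By approximation there is a separable $f\in K[t]$ which defines $\Lambda$ over $K_v$ and splits at the other places of $S$. All the groups $\Gamma_{v'}$ fix the roots of $f$, hence so does $G$. Thus $G\cap D_v$ fixes $\Lambda$. This proves the first assertion.

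By approximation, $K$ has Galois extensions with group $S_m$ inside $K^S$ for every $m$. So $\calX_v$ is infinite. It is also a homogeneous, second countable profinite space, and hence a Cantor space.
\end{proof}

Let $\calP$ run over the partitions of $\calX$ into non-empty clopen sets, each contained in some $\calX_v$. Let $\Gamma_\calP$ be the free profinite product with one factor $\Gamma_v$ for each member of $\calP$ contained in $\calX_v$. A refinement of partitions gives a folding epimorphism between these groups. The free product in Theorem~\ref{A} is, as usual \cite{GL},
\[
\Gamma=\coprod_{v\in S}\coprod_{\calX_v}\Gamma_v=\varprojlim_\calP\Gamma_\calP .
\]
A homomorphism $\beta$ from $\Gamma$ to a finite group $B$ is the same as a locally constant family of homomorphisms $\beta_x\colon\Gamma_x\to B$, $x\in\calX$. Its image is generated by the images of the $\beta_x$.

A \emph{frame} is a continuous map $\tau\colon\calX\to G_K$ with $\tau(x)GD_v=x$ for $x\in\calX_v$. Frames exist \cite[Prop.~2.2.2]{RZ}. If $\tau$ is a frame and $c\colon\calX\to G$ is continuous, then the pointwise product $c\tau$ is a frame. The maps
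\[
j_x\colon\Gamma_x\longrightarrow G,\qquad g\longmapsto\tau(x)g\tau(x)^{-1},
\]
are locally constant in $x$ in every finite quotient of $G$. So they define a homomorphism $\Phi_\tau\colon\Gamma\to G$. We shall find $\tau$ for which $\Phi_\tau$ is an isomorphism.

\subsection{Two approximation steps}

\begin{lem}\label{lem:gen}
Let $\psi\colon G\to B$ and $\alpha\colon B\to A$ be epimorphisms onto finite groups, and let $\tau$ be a frame such that $\alpha\psi\Phi_\tau$ is onto. Then there is a continuous $c\colon\calX\to\ker(\alpha\psi)$ such that $\psi\Phi_{c\tau}$ is onto.
\end{lem}
\begin{proof}
Partition $\calX$ into non-empty clopen sets on which $\psi j_x$ is constant. Since $\calX$ has no isolated points, we can choose a locally constant $c$ such that $\psi\circ c$ takes every value in $C$ on each of these sets.

The image $H$ of $\psi\Phi_{c\tau}$ is then generated by all $C$-conjugates of all the groups $\psi j_x(\Gamma_x)$. So $H$ is normalized by $C$. Also $HC=B$, and hence $H$ is normal in $B$.

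Every element of $G_K$ lies in $G\tau(x)D_v$ for some $x\in\calX_v$, and $D_v$ normalizes $\Gamma_v$. Hence the $G$-conjugates of the groups $j_x(\Gamma_x)$ generate $G$. Therefore $H=B$.
\end{proof}

\begin{lem}\label{lem:lift}
Let $\varphi\colon G\to A$, $\alpha\colon B\to A$ and $\beta\colon\Gamma\to B$ be epimorphisms onto finite groups, and let $\tau$ be a frame with $\alpha\beta=\varphi\Phi_\tau$. Then there are an epimorphism $\psi\colon G\to B$ and a continuous $c\colon\calX\to\ker\varphi$ such that $\alpha\psi=\varphi$ and $\psi\Phi_{c\tau}=\beta$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:places}, $\Gamma_v$ is the intersection of the groups $D_v\cap G_{K_0}$, where $K_0$ runs over the finite Galois subextensions of $M/K$. Only finitely many different maps $\beta_x$ occur. So we can choose $K_0$ such that:
\begin{itemize}
\item all places of $K_0$ above $S$ are admissible;
\item $\varphi$ extends to $G_{K_0}$;
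\item the $\beta_x$ extend to a locally constant family $\tilde\beta_x\colon D_v\cap G_{K_0}\to B$ with
\[
\alpha\tilde\beta_x(d)=\varphi\bigl(\tau(x)d\tau(x)^{-1}\bigr)\qquad(x\in\calX_v,\ d\in D_v\cap G_{K_0}).
\]
\end{itemize}
Let $H$ be an open normal subgroup of $G_K$ contained in the kernel of $\varphi\colon G_{K_0}\to A$. Choose a finite Galois subextension $K_1\supseteq K_0$ of $M/K$ such that $\tau(x)H$ and $\tilde\beta_x$ depend only on the place of $K_1$ below $x$. Let $S_1$ be the set of places of $K_1$ above $S$.

For $y\in S_1$ above $v$, pick $x_y\in\calX_v$ above $y$ and put $\tau_y=\tau(x_y)$. Then $\tau_y(D_v\cap G_{K_1})\tau_y^{-1}$ is a decomposition group of $y$, and $\tau_yd\tau_y^{-1}\mapsto\tilde\beta_{x_y}(d)$ is a solution on it. Apply Theorem~\ref{thm:grunwald} to the Hilbertian field $K_1$ and these local solutions. We get a field $K'\subseteq K_1^{S_1}\subseteq M$ and a solution $\psi$ on $G_{K'}$ which satisfies \eqref{eq:local} and whose image contains $C$. Since $\varphi(G)=A$, we have $\psi(G_{K'})=B$.

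We claim that $\psi j_x$ is $C$-conjugate to $\beta_x$ for every $x$. Let $x\in\calX_v$ lie above $y$, and write $\tau(x)=h\tau_yd$ with $h\in G_{K_1}$ and $d\in D_v$. As $\tau(x)\tau_y^{-1}\in H\subseteq G_{K_0}$, we have $d\in G_{K_0}$. For $g\in\Gamma_v$,
\[
j_x(g)=h\,\tau_y(dgd^{-1})\tau_y^{-1}\,h^{-1}.
\]
By \eqref{eq:local} there is $b\in B$ with $\alpha(b)=\varphi(h)$ such that
\[
\psi j_x(g)=b'\beta_x(g)b'^{-1}\quad\text{for all }g\in\Gamma_v,\qquad\text{where }b'=b\,\tilde\beta_{x_y}(d).
\]
Moreover,
\[
\alpha(b')=\varphi(h)\,\varphi(\tau_yd\tau_y^{-1})=\varphi\bigl(\tau(x)\tau_y^{-1}\bigr)=1 .
\]
This proves the claim.

The subgroup $\psi(G)$ is normal in $\psi(G_{K'})=B$. By the claim it contains every $\beta_x(\Gamma_x)$, so $\psi(G)=B$. Hence $\psi$ maps $G\cap\ker\varphi$ onto $C$. Both $\psi j_x$ and $\beta_x$ are locally constant in $x$. So the conjugating elements are provided by a locally constant map $c\colon\calX\to G\cap\ker\varphi$, and then $\psi\Phi_{c\tau}=\beta$.
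\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The groups $G$ and $\Gamma$ are second countable. Choose descending sequences of open normal subgroups $G^{(n)}$ and $\Gamma^{(n)}$ with trivial intersections, starting with $G$ and $\Gamma$. We construct frames $\tau_n$ and epimorphisms $\varphi_n\colon G\to A_n$ onto finite groups such that:
\begin{enumerate}[label=(\arabic*)]
\item $\varphi_n\Phi_{\tau_n}$ is onto, $\ker\varphi_n\subseteq G^{(n)}$, and $\ker(\varphi_n\Phi_{\tau_n})\subseteq\Gamma^{(n)}$;
\item $\ker\varphi_{n+1}\subseteq\ker\varphi_n$, and $\tau_{n+1}\tau_n^{-1}$ takes values in $\ker\varphi_n$.
\end{enumerate}
Start with any frame and $A_0=1$. Given $(\tau_n,\varphi_n)$, let $\varphi'$ be the projection of $G$ onto $G/(\ker\varphi_n\cap G^{(n+1)})$. By Lemma~\ref{lem:gen}, we can modify $\tau_n$ by a map into $\ker\varphi_n$ to get a frame $\tau'$ for which $\varphi'\Phi_{\tau'}$ is onto. Now apply Lemma~\ref{lem:lift} to $\varphi'$, $\tau'$ and the projection
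\[
\beta\colon\Gamma\longrightarrow\Gamma\big/\bigl(\ker(\varphi'\Phi_{\tau'})\cap\Gamma^{(n+1)}\bigr).
\]
This yields $\varphi_{n+1}$ and $\tau_{n+1}$.

By (1) and (2), the $\tau_n$ converge uniformly to a frame $\tau$, and $\varphi_n\Phi_\tau=\varphi_n\Phi_{\tau_n}$ for all $n$. By (1), $\Phi_\tau$ is both surjective and injective.
\end{proof}

\section{Higher rank and the Kaplansky radical}\label{sec:appl}

\subsection{Valuations of finite rank}
For a finite set $\Sigma$ of Krull valuations of a field $K$, let $K^\Sigma$ be the fixed field of the normal closure of their decomposition groups. Thus $K^\Sigma=K$ if $\Sigma$ contains the trivial valuation. The valuations in $\Sigma$ may be dependent.

\begin{thm}\label{thm:rank}
Let $K$ be a countable Hilbertian field which is not formally real, and let $\Sigma$ be a finite set of non-trivial valuations of finite rank. Let $u_1,\dots,u_m$ be their distinct coarsenings of rank one. Let $I_j$ be the inertia group and $k_j$ the residue field of $u_j$. Let $\Sigma_j$ be the set of valuations induced on $k_j$ by the members of $\Sigma$ which refine $u_j$. Then
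\[
G_{K^\Sigma}\cong\coprod_{j=1}^m\ \coprod_{\calX_{u_j}}\Gamma_j,\qquad\text{where}\qquad 1\to I_j\to\Gamma_j\to G_{k_j^{\Sigma_j}}\to1
\]
is the extension obtained by restricting $D_{u_j}\to G_{k_j}$.
\end{thm}
\begin{proof}
If $w$ refines $u_j$, then a decomposition group of $w$ is the preimage in $D_{u_j}$ of a decomposition group of the induced valuation on $k_j$. So $\Gamma_j$ is the normal closure in $D_{u_j}$ of the decomposition groups of those $w\in\Sigma$ which refine $u_j$. Hence $G_{K^\Sigma}$ is the normal closure of the $\Gamma_j$ in $G_K$, and Theorem~\ref{A} applies.
\end{proof}

If the fields $k_j$ are again Hilbertian, the theorem can be iterated.

\begin{ex}\label{ex:flag}
Let $k$ be a countable non-real field of characteristic $0$. Let $\Sigma$ consist of the rank $n$ valuation that $k(x_1,\dots,x_n)$ inherits from $k(\!(x_1)\!)\cdots(\!(x_n)\!)$. Then $K^\Sigma$ is the field $M_n$ of the Introduction. The rank one coarsening is the $x_n$-adic valuation, with decomposition group $\hat\ZZ(1)\rtimes G_{k(x_1,\dots,x_{n-1})}$. Theorem~\ref{thm:rank} gives the formula stated there.

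For $k=\bar\QQ$ the action on $\hat\ZZ(1)$ is trivial. So $G_{M_n}$ is obtained from the trivial group by $n$ repetitions of the operation $H\mapsto\coprod_{\text{Cantor space}}(\hat\ZZ\times H)$.
\end{ex}

\subsection{The Kijima--Nishi property}
For a profinite group $H$, the radical $\calR_p(H)$ consists of the classes in $\rmH^1(H,\FF_p)$ whose cup product with every class of degree one vanishes. The group $H$ has the \emph{$p$-Kijima--Nishi property} if corestriction maps $\calR_p(U)$ onto $\calR_p(H)$ for every normal subgroup $U$ of index $p$.

We use three facts from \cite[\S1 and \S3]{BFLQ}. Both notions depend only on $H(p)$. The radical of a free pro-$p$ product is the direct sum of the radicals of the factors. A free pro-$p$ product has the $p$-Kijima--Nishi property if and only if all its factors do.

\begin{proof}[Proof of Theorem~\ref{D}]
By Theorem~\ref{A} we may replace $G$ by $\Gamma=\varprojlim\Gamma_\calP$. We also replace $\Gamma$, the $\Gamma_\calP$ and the $\Gamma_v$ by their maximal pro-$p$ quotients. Each projection $\Gamma\to\Gamma_\calP$ has a section $s$, obtained by choosing a point in each member of $\calP$.

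Let $U\le\Gamma$ have index at most $p$. For fine enough $\calP$, it is the preimage of a subgroup $U_\calP\le\Gamma_\calP$. By the Kurosh subgroup theorem \cite[Thm.~4.2.1]{NSW}, $U_\calP$ is the free pro-$p$ product of a free group and of intersections of $U_\calP$ with conjugates of the factors. So a class lies in $\calR_p(U_\calP)$ if and only if its restriction to every such intersection is radical.

The folding maps send these intersections isomorphically onto one another. Hence inflation maps $\calR_p(U_\calP)$ into $\calR_p(U)$. Conversely, $s^*$ is a left inverse of inflation in all degrees, so it maps $\calR_p(U)$ into $\calR_p(U_\calP)$. Therefore
\[
\calR_p(U)=\varinjlim_\calP\calR_p(U_\calP).
\]
For $U=\Gamma$ this is the first assertion.

Corestriction commutes with inflation and with $s^*$. So $\Gamma$ has the $p$-Kijima--Nishi property if and only if all the $\Gamma_\calP$ have it, that is, if and only if all the $\Gamma_v$ have it.
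\end{proof}

\begin{cor}
In the situation of Theorem~\ref{A}, suppose that $K$ contains a primitive $p^{\rm th}$ root of unity and that each $\Gamma_v(p)$ is finitely generated. Then $G$ has the $p$-Kijima--Nishi property.
\end{cor}
\begin{proof}
Each $\Gamma_v(p)$ is of elementary type by \cite[Thm.~1.3]{Pst}. Such groups have the $p$-Kijima--Nishi property by \cite[\S3]{BFLQ}. Now apply Theorem~\ref{D}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFLQ} S.~Blumer, J.~Feuerpfeil, L.C.~Lopes and C.~Quadrelli, \emph{A cohomological translation of the Kaplansky radical for profinite groups}, arXiv:2606.31547.

\bibitem{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem{Dario} R.P.~Dario, \emph{Free pro-$2$ product decompositions and Hilbert's Theorem 90 for the Kaplansky radical}, arXiv:2006.01891.

\bibitem{Efrat} I.~Efrat, \emph{The Elementary Type Conjecture for maximal pro-$p$ Galois groups}, arXiv:2509.10168.

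\bibitem{FHV} M.~Fried, D.~Haran and H.~V\"olklein, \emph{Absolute Galois group of the totally real numbers}, C. R. Acad. Sci. Paris S\'er. I \textbf{317} (1993).

\bibitem{Geyer} W.-D.~Geyer, \emph{Galois groups of intersections of local fields}, Israel J. Math. \textbf{30} (1978).

\bibitem{GL} D.~Gildenhuys and C.-K.~Lim, \emph{Free pro-$\mathcal C$-groups}, Math. Z. \textbf{125} (1972).

\bibitem{Gille} P.~Gille, \emph{$R$-\'equivalence sur les $G$-rev\^etements sur les corps locaux non archim\'ediens}, J. Number Theory \textbf{91} (2001).

\bibitem{GPR} B.~Green, F.~Pop and P.~Roquette, \emph{On Rumely's local-global principle}, Jahresber. Deutsch. Math.-Verein. \textbf{97} (1995).

\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES \textbf{11} (1961).

\bibitem{HJP} D.~Haran, M.~Jarden and F.~Pop, \emph{The absolute Galois group of subfields of the field of totally $S$-adic numbers}, Funct. Approx. Comment. Math. \textbf{46} (2012).

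\bibitem{Heinemann} B.~Heinemann, \emph{On finite intersections of ``Henselian valued'' fields}, Manuscripta Math. \textbf{52} (1985).

\bibitem{Jarden} M.~Jarden, \emph{Intersections of local algebraic extensions of a Hilbertian field}, in: Generators and relations in groups and geometries, Kluwer, 1991.

\bibitem{Joly} J.-R.~Joly, \emph{Sommes de puissances $d$-i\`emes dans un anneau commutatif}, Acta Arith. \textbf{17} (1970).

\bibitem{Jou} J.-P.~Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Birkh\"auser, 1983.

\bibitem{JK} M.~Junker and J.~Koenigsmann, \emph{Schlanke K\"orper (Slim fields)}, J. Symbolic Logic \textbf{75} (2010).

\bibitem{Koe} J.~Koenigsmann, \emph{Relatively projective groups as absolute Galois groups}, Israel J. Math. \textbf{127} (2002).

\bibitem{Kollar} J.~Koll\'ar, \emph{Rationally connected varieties over local fields}, Ann. of Math. \textbf{150} (1999).

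\bibitem{MB89} L.~Moret-Bailly, \emph{Groupes de Picard et probl\`emes de Skolem II}, Ann. Sci. \'Ecole Norm. Sup. \textbf{22} (1989).

\bibitem{MB90} L.~Moret-Bailly, \emph{Extensions de corps globaux \`a ramification et groupe de Galois donn\'es}, C. R. Acad. Sci. Paris S\'er. I \textbf{311} (1990).

\bibitem{MB01} L.~Moret-Bailly, \emph{$R$-\'equivalence simultan\'ee de torseurs: un compl\'ement \`a l'article de P.~Gille}, J. Number Theory \textbf{91} (2001).

\bibitem{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem{Pop} F.~Pop, \emph{Embedding problems over large fields}, Ann. of Math. \textbf{144} (1996).

\bibitem{Pst} P.~Pstragowski, \emph{The Elementary Type Conjecture is true}, arXiv:2612.34634.

\bibitem{RZ} L.~Ribes and P.~Zalesskii, \emph{Profinite groups}, 2nd ed., Springer, 2010.

\end{thebibliography}

\end{document}
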